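# Fourfold Massey products and the symmetries of a square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merkurjev and Scavia proved that, over a field of characteristic not 2, the mod 2 Massey product ⟨a,b,c,a⟩ vanishes whenever it is defined. We give a short proof: we apply one consequence of Hilbert's Theorem 90 twice, and then write down the required matrices. The proof works unchanged for every product ⟨a,b,c,d⟩. It also works for every profinite group satisfying formal Hilbert 90, a case that Merkurjev and Scavia left open.

## 1. Introduction

Let $G$ be a profinite group and let $\chi_1,\dots,\chi_n\in H^1(G,\mathbb F_2)$. Consider the following equations for continuous cochains $u_{ij}\colon G\to\mathbb F_2$, where $1\le i<j\le n+1$:

$$u_{i,i+1}=\chi_i,\qquad \partial u_{ij}=\sum_{i<l<j}u_{il}\cup u_{lj}.\tag{1}$$

The Massey product $\langle\chi_1,\dots,\chi_n\rangle$ is *defined* if (1) can be solved with $u_{1,n+1}$ and its equation omitted. It *vanishes* if (1) can be solved in full. By the rule for matrix multiplication, a full solution is the same as a continuous homomorphism from $G$ to the upper unitriangular group $U_{n+1}(\mathbb F_2)$ with superdiagonal $(\chi_1,\dots,\chi_n)$ (Dwyer [D]).

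When $G$ is the absolute Galois group of a field $F$ of characteristic not 2, we write $\chi_a$ for the Kummer character of $a\in F^\times$, and $\langle a,b,\dots\rangle$ for $\langle\chi_a,\chi_b,\dots\rangle$.

### Known results

Mináč and Tân [MT], following Hopkins and Wickelgren [HW], proved that defined mod 2 triple products vanish over every field. They conjectured the same for all $n\ge3$ and all primes. For number fields, the mod 2 fourfold case is due to Guillot, Mináč, Topaz and Wittenberg [GMT], and the whole conjecture to Harpaz and Wittenberg [HaW]. The theorem we reprove is the following.

**Theorem A** (Merkurjev–Scavia [MS1, Theorem 1.3]). *Let $F$ be a field of characteristic not 2, and let $a,b,c,d\in F^\times$ with $ad$ a square. Then $\langle a,b,c,d\rangle$ vanishes if and only if it is defined.*

The proofs known to me are all due to Merkurjev and Scavia.

- The proof in [MS1] classifies Galois algebras for several unitriangular groups. It translates "defined" and "vanishes" into norm conditions, and compares them using quaternion identities and Albert forms of biquaternion algebras.
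- In [MS2] (see also [MS4]) they remove the hypothesis on $ad$. They first identify the lifting obstructions in terms of Brauer groups [MS2, Proposition 2.1]. They then use a residue and specialization argument on the affine plane, followed by their result on Albert forms [MS1, Proposition 4.4]. For Theorem A one can skip the geometric step, but this route still needs the other two.
- In [MS3, Theorem 1.4] they prove Theorem A using only Hilbert 90, for all profinite groups satisfying a formal version of it. They state there that they do not know whether the general fourfold theorem holds for such groups.

### What is new

We give a short direct proof of a stronger statement.

**Theorem 1.** *Let $F$ be a field of characteristic not 2 with absolute Galois group $G$, and let $a,b,c,d\in F^\times$. If $\langle a,b,c,d\rangle$ is defined, then there is a continuous homomorphism $G\to U_6(\mathbb F_2)$ with superdiagonal $(\chi_a,\chi_b,\chi_c,\chi_d,\chi_c)$.*

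The upper left $5\times5$ block shows that $\langle a,b,c,d\rangle$ vanishes. A vanishing product is trivially defined, so Theorem A follows. So does the main theorem of [MS2], since $H^2(G,\mathbb F_2)=0$ in characteristic 2.

The only inputs are Kummer theory, the norm criterion for a cup product, and Hilbert 90 for quadratic extensions. We use no quadratic forms, central simple algebras, computation of obstruction classes, or general position arguments. The new idea is to pass to $F(\sqrt c)$, solve a *triple* Massey problem there, and induce the solution back to $F$.

The whole proof is in Sections 2–4. Section 5 observes that it also settles the question from [MS3].

## 2. Notation and standard facts

Put $M=F_{\rm sep}^\times$, and let $H$ be an open subgroup of $G$. For $t\in M^H$, define $\chi_t\colon H\to\mathbb F_2$ by $h\sqrt t=(-1)^{\chi_t(h)}\sqrt t$.

A *labelling* of a finite $H$-set is an $H$-equivariant map from it to $M$. Its *norm* is the product of all the labels, and lies in $M^H$. These are just the units of the corresponding étale algebra and their usual norms.

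Let $\{p,q\}$ be a two-element $H$-set, on which $H$ acts through the character $\psi\colon H\to\mathbb F_2$. We use three facts.

- **(K)** The map $t\mapsto\chi_t$ induces an isomorphism $M^H/(M^H)^2\cong H^1(H,\mathbb F_2)$.
- **(N)** The set $\{p,q\}$ has a labelling of norm $t\in M^H$ if and only if $\psi\cup\chi_t=0$ in $H^2(H,\mathbb F_2)$.
- **(H)** If a labelling $z$ of $\{p,q\}$ has norm 1, then $z_p=y_p/y_q$ and $z_q=y_q/y_p$ for some labelling $y$.

Fact (K) is Kummer theory. Facts (N) and (H) are trivial if $\psi=0$. Otherwise a labelling is a pair of conjugate elements of a quadratic extension, and they are the norm criterion [S, XIV §2] and Hilbert 90. Recall also that the cup product on mod 2 cohomology is commutative.

Suppose that a finite $H$-set is partitioned into blocks which $H$ permutes. Choose one block in each orbit, and label it equivariantly for its stabilizer. The rule $x_{hp}=h(x_p)$ then extends these labels to a labelling of the whole set. We call this *transport*.

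## 3. The square lemma

A *square* consists of four vertices partitioned into two pairs, the *diagonals*. A *side* is a pair of vertices, one from each diagonal. A group acts on the square if it permutes the vertices and preserves the partition.

**Lemma.** *Let $H$ act continuously on a square, and let $t\in M^H$. Suppose that the stabilizer of each diagonal acts on that diagonal through a character $\psi$ such that $\psi\cup\chi_t=0$ in the cohomology of the stabilizer. Then the set of sides has a labelling of norm $ts^2$ for some $s\in M^H$.*

*Proof.* Number the vertices cyclically by $i\in\mathbb Z/4$, and let side $i$ join vertices $i$ and $i+1$. By (N) and transport, the vertices have a labelling $x$ with $x_ix_{i+2}=t$ for all $i$.

Then $z_i=x_ix_{i+1}/t$ is a labelling of the sides, and $z_iz_{i+2}=1$. Applying (H) and transport to the pairs of opposite sides, we get a labelling $y$ of the sides with $y_i/y_{i+2}=z_i$ for all $i$.

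Now $s_i=y_{i-1}y_i/x_i$ is a labelling of the vertices, and

$$\frac{s_{i+1}}{s_i}=z_{i+1}\,\frac{x_i}{x_{i+1}}=\frac{x_ix_{i+2}}{t}=1 .$$

So all the $s_i$ equal one element $s$, which lies in $M^H$ by equivariance. Hence $(y_0y_1)(y_2y_3)=(sx_1)(sx_3)=ts^2$. ∎

When $H$ preserves each diagonal, this is the classical fact that a norm from two quadratic extensions is, up to a square, a norm from their tensor product (see [W] or [MS1, Lemma A.5]). That fact underlies triple Massey vanishing mod 2. The case where $H$ swaps the diagonals takes the place of Albert forms in our proof.

## 4. Proof of Theorem 1

Fix cochains $u_{ij}$ showing that $\langle a,b,c,d\rangle$ is defined. If $\chi_c=0$, keep $u_{12},u_{13},u_{23},u_{45}$ and set all other entries above the diagonal equal to zero. This gives a block diagonal homomorphism to $U_6(\mathbb F_2)$, as required.

So assume $\chi_c\ne0$. Put $H=\ker\chi_c$, choose $\sigma\in G\setminus H$, and write $N(t)=t\,\sigma(t)\in M^G$ for $t\in M^H$. With $w=u_{24}$, the equations (1) include

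$$\partial w=\chi_b\cup\chi_c,\qquad \partial u_{35}=\chi_c\cup\chi_d,$$

$$\partial u_{14}=\chi_a\cup w+u_{13}\cup\chi_c,\qquad \partial u_{25}=\chi_b\cup u_{35}+w\cup\chi_d .$$

Thus $w$ restricts to a character on $\ker\chi_b$ and on $H$, and

$$w\cup\chi_d=\chi_c\cup\chi_d=0\quad\text{in }H^2(\ker\chi_b,\mathbb F_2),\tag{2}$$

$$\chi_a\cup w=0\quad\text{in }H^2(H,\mathbb F_2).\tag{3}$$

The equation for $\partial w$ says that $G$ acts on the plane $\mathbb F_2^2$ by the affine maps

$$g(p,q)=\bigl(p+\chi_b(g)\,q+w(g),\ q+\chi_c(g)\bigr).$$

The lines $q=0$ and $q=1$ are swapped by $\sigma$, and $H$ acts on the line $q=0$ through $w$.

By (K), choose $\gamma\in M^H$ with $\chi_\gamma=w|_H$. Then

$$\chi_{N(\gamma)}=\chi_b.\tag{4}$$

Indeed, let $r_0^2=\gamma$ and label $(p,0)$ by $(-1)^pr_0$. This is $H$-equivariant. Transport labels $(p,1)$ by $(-1)^pr_1$, where $r_1^2=\sigma(\gamma)$. The first coordinates of $g(0,0)$ and $g(0,1)$ add up to $\chi_b(g)$. So $g(r_0r_1)=(-1)^{\chi_b(g)}r_0r_1$, which is (4).

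### Step 1. The first square

Consider the square whose vertices are four lines of the plane. The lines $p=0$ and $p=1$ form one diagonal, and the lines $p+q=0$ and $p+q=1$ form the other. The group $G$ acts on this square. A side is a pair of lines meeting in a point, so the $G$-set of sides is $\mathbb F_2^2$.

Each diagonal has stabilizer $\ker\chi_b$. This group acts by translations, through $w$ on the first diagonal and through $w+\chi_c$ on the second. By (2), the lemma applies to $G$ with $t=d$. It gives a labelling $y$ of $\mathbb F_2^2$ whose norm lies in $d\,(M^G)^2$.

Put $\delta=y_{(0,0)}\,y_{(1,0)}\in M^H$. The norm of $y$ is $N(\delta)$, and $\delta$ is the norm of a labelling of the $H$-set $q=0$. Hence, using (N),

$$\chi_{N(\delta)}=\chi_d,\qquad\text{and}\qquad \chi_\gamma\cup\chi_\delta=0\ \text{ in }H^2(H,\mathbb F_2).\tag{5}$$

### Step 2. The second square

Let $A$, $D_0$, $D_1$ be the sets of square roots of $a$, $\delta$, $\sigma(\delta)$, regarded as disjoint sets. The action of $G$ on $M$ makes $A$ and $D=D_0\sqcup D_1$ into $G$-sets, where elements outside $H$ swap $D_0$ and $D_1$.

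The group $H$ acts on the square with diagonals $A$ and $D_0$, whose set of sides is $A\times D_0$. By (3) and (5), the lemma applies to $H$ with $t=\gamma$. It gives a labelling of $A\times D_0$ of norm $\gamma s^2$, with $s\in M^H$. Transport extends this to a labelling $\xi$ of the $G$-set $A\times D$, of norm $N(\gamma)N(s)^2$.

### Step 3. The matrices

For $(i,j)\in A\times D$, choose a square root $r_{ij}$ of $\xi_{ij}$, and define continuous functions $m_{ij}\colon G\to\mathbb F_2$ by

$$g(r_{ij})=(-1)^{m_{ij}(g)}\,r_{gi,gj}.$$

Then

$$m_{ij}(gh)=m_{hi,hj}(g)+m_{ij}(h),\qquad \sum_{i,j}m_{ij}=\chi_b.\tag{6}$$

The first equality is immediate. The second follows from (4), because $\prod r_{ij}$ is a square root of $N(\gamma)N(s)^2$.

Let $V$ be the six-dimensional $\mathbb F_2$-vector space with basis $[i]$ for $i\in A$ and $[j]$ for $j\in D$. By the first equality in (6), the formulas

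$$g[i]=[gi],\qquad g[j]=[gj]+\sum_{i\in A}m_{ij}(g)\,[gi]$$

define a continuous linear action of $G$ on $V$. Choose $i_0\in A$, $j_0\in D_0$ and $j_1\in D_1$, and take the basis

$$e_1=[i_0]+[-i_0],\qquad e_2=[i_0],\qquad e_3=\sum_{j\in D}[j],$$

$$e_4=[j_0]+[-j_0],\qquad e_5=[j_0]+[j_1],\qquad e_6=[j_0].$$

Let $V_k$ be the span of $e_1,\dots,e_k$. Thus $V_2$ is the span of the $[i]$ with $i\in A$. For $g\in G$ we have:

- $(g-1)e_1=0$ and $(g-1)e_2=\chi_a(g)e_1$.
- $(g-1)e_3\equiv\chi_b(g)e_2 \pmod{V_1}$. This follows from (6), since $[i]\equiv e_2$ for both $i\in A$.
- $(g-1)e_4\equiv\chi_c(g)e_3\pmod{V_2}$, since $g$ swaps $D_0$ and $D_1$ exactly when $\chi_c(g)=1$.
- $(g-1)e_5\equiv\chi_d(g)e_4\pmod{V_3}$. Indeed, $g$ sends the set $\{j_0,j_1\}$ to a set $\{\varepsilon_0j_0,\varepsilon_1j_1\}$ with $\varepsilon_0,\varepsilon_1=\pm1$. Since $(j_0j_1)^2=N(\delta)$, we get $\varepsilon_0\varepsilon_1=(-1)^{\chi_d(g)}$ from (5). Modulo $V_3$, each minus sign adds $e_4$.
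- $(g-1)e_6\equiv\chi_c(g)e_5\pmod{V_4}$, since $[-j]\equiv[j]$ for all $j\in D$.

So in this basis $G$ acts by upper unitriangular matrices with superdiagonal $(\chi_a,\chi_b,\chi_c,\chi_d,\chi_c)$. This proves Theorem 1, and with it Theorem A. ∎

## 5. A by-product: formal Hilbert 90

This section is not needed for Theorem A or Theorem 1.

Let $G$ be any profinite group and $\theta\colon G\to\mathbb Z_2^\times$ a continuous homomorphism. The pair $(G,\theta)$ *satisfies formal Hilbert 90* if $H^1(H,\mathbb Z/2^n(1))\to H^1(H,\mathbb Z/2)$ is surjective for all open subgroups $H$ and all $n\geq1$. Here $(1)$ denotes the twist by $\theta$.

**Theorem 2.** *Suppose that $(G,\theta)$ satisfies formal Hilbert 90, and let $\chi_1,\dots,\chi_4\in H^1(G,\mathbb F_2)$. If $\langle\chi_1,\chi_2,\chi_3,\chi_4\rangle$ is defined, then it vanishes, and so does $\langle\chi_1,\chi_2,\chi_3,\chi_4,\chi_3\rangle$.*

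*Proof.* By [MS3, Theorem 1.5], there is a discrete $G$-module $M$, which we write multiplicatively, with two properties:

- squaring $M\to M$ is surjective, with kernel $\{\pm1\}$ of order 2;
- $H^1(H,M)=0$ for every open subgroup $H$.

Sections 3 and 4 never use addition in the field. They use only the first property and the facts (K), (N), (H). So it suffices to check these three facts for this $M$.

Fact (K) follows from the sequence $1\to\{\pm1\}\to M\to M\to1$.

Let $X=\{p,q\}$ be an $H$-set with character $\psi$. Its labellings are the $H$-invariants of $P=\operatorname{Map}(X,M)$. The map $y\mapsto(y_p/y_q,\,y_q/y_p)$ sends $P$ onto its submodule of elements of product 1, and has kernel $M$. Since $H^1(H,M)=0$, it is surjective on invariants. This is (H).

By Shapiro's lemma, $H^1(H,P)=0$. So the squaring sequence of $P$ maps the labellings of $X$ onto $H^1(H,\mathbb F_2^X)$. This is compatible with the norm $P\to M$ and the sum $\mathbb F_2^X\to\mathbb F_2$. The connecting map of

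$$0\to\mathbb F_2\to\mathbb F_2^X\to\mathbb F_2\to0$$

is the cup product with $\psi$. Hence $\psi\cup\chi_t=0$ if and only if $t$ is a norm times an element of $(M^H)^2$. The elements of $(M^H)^2$ are the norms of the constant labellings, so (N) follows. ∎

## References

Theorem numbers for [MS1]–[MS3] refer to the arXiv versions.

[D] W. G. Dwyer, *Homology, Massey products and maps between groups*, J. Pure Appl. Algebra 6 (1975), 177–190.

[GMT] P. Guillot, J. Mináč and A. Topaz, *Four-fold Massey products in Galois cohomology*, with an appendix by O. Wittenberg, Compos. Math. 154 (2018), 1921–1959.

[HaW] Y. Harpaz and O. Wittenberg, *The Massey vanishing conjecture for number fields*, Duke Math. J. 172 (2023), 1–41.

[HW] M. J. Hopkins and K. G. Wickelgren, *Splitting varieties for triple Massey products*, J. Pure Appl. Algebra 219 (2015), 1304–1319.

[MS1] A. Merkurjev and F. Scavia, *Degenerate fourfold Massey products over arbitrary fields*, J. Eur. Math. Soc. 28 (2026), 3499–3537; arXiv:2208.13011.

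[MS2] A. Merkurjev and F. Scavia, *The Massey Vanishing Conjecture for fourfold Massey products modulo 2*, arXiv:2301.09290.

[MS3] A. Merkurjev and F. Scavia, *On the Massey Vanishing Conjecture and Formal Hilbert 90*, arXiv:2308.13682.

[MS4] A. Merkurjev and F. Scavia, *Lectures on the Massey Vanishing Conjecture*, PCMI Graduate Summer School notes, 2024.

[MT] J. Mináč and N. D. Tân, *Triple Massey products and Galois theory*, J. Eur. Math. Soc. 19 (2017), 255–284.

[S] J.-P. Serre, *Local Fields*, Graduate Texts in Mathematics 67, Springer, 1979.

[W] A. R. Wadsworth, *Merkurjev's elementary proof of Merkurjev's theorem*, Contemp. Math. 55, Part II (1986), 741–776.
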